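\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{geometry,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\tv}{\mathtt v}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}

\title[The coarsest stratification]{The coarsest stratification of a topological pseudomanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
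We prove that the intrinsic stratification of a topological pseudomanifold is again a pseudomanifold stratification, in every dimension. Hence a pseudomanifold has a unique coarsest pseudomanifold stratification, and the spaces underlying pseudomanifolds are exactly Perelman's MCS spaces. Both facts follow from a double suspension theorem for stratified spaces, which recognizes by a homotopical condition the coarsenings of a pseudomanifold that are pseudomanifolds. We also construct, in each dimension $n\geq5$, a compact CS-set which is not homeomorphic to any pseudomanifold.
\end{abstract}

\maketitle

Let $X$ be a topological pseudomanifold. Two stratifications of $X$ need not have a common refinement, so they have to be compared through a common coarsening. The natural candidate is the intrinsic stratification of Handel, Sullivan and King \cite{Ha,Ki}. It is the tool by which King proves the topological invariance of intersection homology, and by which Saralegi-Aranguren \cite{Sa} derives topological invariance from refinement invariance. However, it is only known to make $X$ a CS-set in the sense of Siebenmann \cite{Si1}, and so these arguments have to leave the class of spaces for which the theory was made. (Goresky and MacPherson \cite{GM} use instead an auxiliary filtration which depends on the perversity.) This work settles the two questions behind that situation.

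\begin{center}\em
Is the intrinsic stratification of a pseudomanifold a pseudomanifold stratification?

\smallskip
Is every CS-set with dense regular part a pseudomanifold?
\end{center}

The first answer is yes and the second is no. We describe the setting before giving the results.

\smallskip
$\bullet$ {\bf Spaces} (cf. Paragraph \ref{ss:CS}). A \emph{CS-set} is locally of the form $\R^i\times\rc L$, where the link $L$ is an arbitrary compact filtered space. In a \emph{pseudomanifold} the links can be chosen to be pseudomanifolds themselves. Strata of codimension one are allowed, and the pseudomanifold is \emph{classical} when there are none.

\smallskip
$\bullet$ {\bf Coarsenings} (cf. Paragraph \ref{ss:coars}). When strata are merged, the old links are in general no longer usable. Let $P$ be the Poincar\'e sphere and $L=\Sigma P\,\#\,T^4$. By the double suspension theorem the apex is the only singular point of $\rc L$, but $L$ is not a manifold. A new link has to be built. In general this must be done for all iterated links.

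\smallskip
$\bullet$ {\bf Equisingularity} (cf. Definition \ref{def:equi}). A filtration is \emph{equisingular} when the local homotopy type of each stratum stays constant as one moves along any other stratum.

\medskip
We obtain three results.

\smallskip
$-$ \emph{Double suspension} (Theorem \ref{thm:A}). Consider an equisingular coarsening of a pseudomanifold $X$ whose strata are homology manifolds. Then $\R\times X$ is a pseudomanifold for this coarsening. So is $X$, outside a discrete set of points, and these points can be resolved.

\smallskip
$-$ \emph{Coarsening invariance} (Theorem \ref{thm:B}). For a coarsening of a pseudomanifold,
\[
\text{pseudomanifold}\iff\text{CS-set}\iff\text{equisingular, with manifold strata.}
\]
In particular the intrinsic stratification is a pseudomanifold stratification (Corollary \ref{cor:intr}). It follows that pseudomanifolds can be defined without mentioning strata (Corollary \ref{cor:MCS}), and that any two pseudomanifold stratifications of a space are concordant (Corollary \ref{cor:conc}).

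\smallskip
$-$ \emph{The two classes differ} (Theorem \ref{thm:C}). For every $n\geq5$ there is a compact $n$-dimensional CS-set, with dense regular part, which is not homeomorphic to a pseudomanifold.

\medskip
The closest earlier results are the following.
\begin{itemize}
\item[-] The intrinsic stratification of a CS-set is a CS stratification \cite{Ha,Ki}. For PL pseudomanifolds and PL homeomorphisms, the analogue of Corollary \ref{cor:intr} is classical \cite[\S2.10]{Fr}, and that of Corollary \ref{cor:conc} is due to Friedman \cite{Fr2}.
\item[-] Alattar and Tadman \cite{AT} recently proved that MCS spaces are CS-sets for their intrinsic stratification. They point out that the stratification of their links is not claimed to be CS. Fujioka \cite[\S3]{Fu} raises the problem of iterated links for the extremal stratification of an Alexandrov space.
\item[-] For a coarsening with a single stratum, Theorem \ref{thm:A} is the known recognition of manifolds among cone-like homology manifolds. This is due to Cannon and Edwards \cite{Ca,Ed} for polyhedra; see \cite{Hen,AT,LV} for other cone-like spaces.
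\item[-] A badly chosen link of a CS-set may admit no CS stratification \cite{AT}. In Theorem \ref{thm:C} no choice of links, and no change of stratification, is good. Tame ends and Wall's obstruction have separated other classes of stratified spaces before \cite{Ha,Vo}.
\end{itemize}

\medskip
Here is the plan of the proof of Theorem \ref{thm:A}. By induction, a point has a neighborhood $Y=\rc K$ where $K$ is already a pseudomanifold. The stratum of the point is $\rc P$, where $P\subset K$ is a homology sphere. If $\rc P$ is a manifold, we push the apex to a nearby point by Quinn's isotopy extension theorem \cite{Q}. That theorem does not cover strata of dimension at most four, which we treat with $3$-manifold topology. If $\rc P$ is not a manifold, we remove it and attach in its place a manifold which resolves it. The attaching map is slowed down so much that the new space $Q$ satisfies $\R\times Q\cong\R\times Y$. These resolutions supply the links for the next step of the induction. The idea of attaching a new bottom stratum comes from the teardrop construction of \cite{HTWW,Hu}.

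\medskip
Except for spaces of paths, all spaces are locally compact, separable and metrizable. Manifolds are topological, and have no boundary unless one is mentioned. We put $I=[0,\infty)$. The open cone on a compact space $K$ is $\rc K=K\times I/K\times\{0\}$, with points $[k,t]$ and apex $\tv$, and $\rc\emptyset=\{\tv\}$.

\tableofcontents

\section{Cones and coarsenings (filtered spaces)}

\begin{quote}
We fix the vocabulary and collect elementary facts about cones. We also introduce conical spaces, a class which is stable under coarsening and on which our induction runs.
\end{quote}

\subsection{Filtered spaces}
A \emph{filtered space} is a space $X$ with closed subsets $\emptyset=X_{-1}\subset X_0\subset X_1\subset\cdots$, where $X_n=X$ for some $n$. The least such $n$ is $\dim X$. The $k$-th \emph{layer} is $X^k=X_k\sm X_{k-1}$. Its points have \emph{level} $k$, and its components are the \emph{strata}. An \emph{isomorphism}, written $\cong$, is a homeomorphism which preserves levels.

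Subspaces inherit the levels. Taking the product with a $j$-manifold raises them by $j$. Let $m\geq0$ and let $K$ be a compact filtered space whose levels are all at least $m-1$. We denote by $\rc_mK$ the cone in which $\tv$ has level $m$ and $K^k\times(0,\infty)$ has level $k+1$. We write $\rc K$ for $\rc_0K$. The join $S^{i-1}*L$ is filtered so that
\begin{equation}\label{eq:join}
\R^i\times\rc L\cong\rc_i(S^{i-1}*L).
\end{equation}
It is the union of two open subsets, isomorphic to $S^{i-1}\times\rc L$ and $\R^i\times L$.

\subsection{CS-sets and pseudomanifolds}\label{ss:CS}
A \emph{chart} at a point $x$ of level $i$ is an isomorphism from $\R^i\times\rc L$ onto an open subset, sending $(0,\tv)$ to $x$. The \emph{link} $L$ is a compact filtered space, possibly empty. A \emph{CS-set} is a filtered space with a chart at each point. Its layer $X^k$ is then a $k$-manifold.

A CS-set is \emph{recursive} if each point has a chart whose link is a recursive CS-set. This is a definition by induction on the dimension, starting from the empty space. Open subsets, skeleta $X_k$ and products of recursive CS-sets are recursive \cite[\S\S2.3, 2.11]{Fr}. So is $S^{i-1}*L$ when $L$ is. A \emph{pseudomanifold} is a recursive CS-set whose top layer is dense. Its recursive links are then pseudomanifolds. It is \emph{classical} if $X^{n-1}=\emptyset$, where $n=\dim X$. This last notion is that of \cite{GM}.

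\begin{lemma}\label{lem:ext}
In a CS-set $X$, the final map of a compactly supported isotopy of a layer $X^k$ extends to a compactly supported automorphism of $X$.
\end{lemma}
\begin{proof}
By the fragmentation of isotopies \cite[Corollary 1.3]{EK}, we may assume that the isotopy $g_t$ has compact support in the axis $\R^k\times\{\tv\}$ of a chart $\R^k\times\rc L$. Use $(a,[l,t])\mapsto(g_{\max(0,1-t)}(a),[l,t])$ in the chart, and the identity elsewhere.
\end{proof}

\subsection{Cone neighborhoods}
A \emph{cone neighborhood} of $x$ is an open set $U$ with an isomorphism $\rc_mK\to U$ sending $\tv$ to $x$. We write $U(r)$ and $\ov U(r)$ for the open and the closed subcone of radius $r$. A chart is a cone neighborhood, by \eqref{eq:join}. If $U$ is a cone neighborhood of $x$, then $\R\times U$ is a cone neighborhood of each point $(t,x)$.

\begin{lemma}\label{lem:nested}
If $U\subset V$ are cone neighborhoods of the same point, each inclusion $U^k\to V^k$ is a weak homotopy equivalence.
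\end{lemma}
\begin{proof}
Choose radii with $U(\varepsilon)\subset V(\delta)\subset U\subset V$. The composite of two consecutive inclusions is a homotopy equivalence on each layer. Hence the three inclusions are weak equivalences on each layer.
\end{proof}

The next lemma is the filtered form of a classical telescoping argument (cf. \cite{Kw}).

\begin{lemma}\label{lem:tele}
Suppose that $x\in X$ has a cone neighborhood modeled on $\rc_mK$. Then $(X,x)\cong(\rc_mK,\tv)$ in each of the following cases.
\begin{enumerate}[\rm(a)]
\item For each cone neighborhood $U$ of $x$ modeled on $\rc_mK$, each $r>0$ and each compact $A\subset X$, some automorphism $g$ of $X$ is the identity on $\ov U(r)$ and satisfies $A\subset g(U(r+1))$.
\item The space $X$ is itself a cone with apex $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $A_1\subset A_2\subset\cdots$ be compact sets covering $X$, and let $e_1\colon\rc_mK\to X$ be a cone neighborhood. Put $e_{n+1}=g_ne_n$, where $g_n$ is given by the hypothesis for $e_n$, $r=n$ and $A_n$. The maps $e_n$ and $e_{n+1}$ agree up to radius $n$. Their limit is an open level-preserving embedding whose image contains every $A_n$.

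(b) We check the hypothesis of (a). Choose $\varepsilon$ with $X(\varepsilon)\subset U(r+1)$. Let $a$ be an automorphism, radial for $U$ and supported in $U(r+1)$, which sends $\ov U(r)$ into $X(\varepsilon/2)$. Let $b$ be radial for $X$, equal to the identity on $X(\varepsilon/2)$, with $a(A)\subset b(X(\varepsilon))$. Take $g=a^{-1}ba$.
\end{proof}

\subsection{Coarsenings}\label{ss:coars}
Let $\cS$ and $\cT$ be filtrations of $X$. We call $\cT$ a \emph{coarsening} of $\cS$ if the $\cT$-level is constant on each stratum of $\cS$ and is nowhere smaller than the $\cS$-level. For two CS-sets this just says that the strata of $\cT$ are unions of strata of $\cS$, as in \cite{Sa}.

\begin{definition}
A filtered space is \emph{conical} if each point has a cone neighborhood $\rc_mK$ with $K$ conical. Again, the definition is by induction on the dimension.
\end{definition}

No local triviality along the strata is required here.

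\begin{lemma}\label{lem:conical}
Every coarsening $\cT$ of a recursive CS-set $(X,\cS)$ is conical.
\end{lemma}
\begin{proof}
By \eqref{eq:join}, a point $x$ has an $\cS$-cone neighborhood $\rc_iK$ with $K$ recursive. The $\cT$-level is constant on $S\times(0,\infty)$ for each stratum $S$ of $K$. Subtracting one from it defines a coarsening $K'$ of $K$, which is conical by induction. For $\cT$, our neighborhood is $\rc_mK'$, where $m$ is the $\cT$-level of $x$.
\end{proof}

\section{Homotopically stratified sets}

\begin{quote}
We recall Quinn's homotopical conditions, give a practical way of checking them, and relate them to equisingularity. We then list the theorems of geometric topology used in Section \ref{sec:joins}.
\end{quote}

\subsection{Exit systems}
Let $B=X^i$ and $M=X^k$ be two layers, with $i<k$. An \emph{exit path} is a path $\sigma\colon[0,1]\to X$ with $\sigma(0)\in B$ and $\sigma((0,1])\subset M$. We write $H(B,M)$ for the space of exit paths, with the uniform topology. The filtered space $X$ is \emph{homotopically stratified} \cite{Q} if, for all $i<k$:
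\begin{enumerate}[(Q1)]
\item some neighborhood of $B$ in $B\cup M$ deforms into $B$ inside $B\cup M$, by a homotopy which fixes $B$ and keeps the points of $M$ in $M$ until the last instant;
\item the map $H(B,M)\to B$, $\sigma\mapsto\sigma(0)$, is a Hurewicz fibration.
\end{enumerate}
The space $X$ is homotopically stratified if and only if $\R\times X$ is. In one direction, take products. In the other, work from the slice $\{0\}\times X$ and project the homotopies back to it.

\begin{definition}
An \emph{exit system} for $(B,M)$ consists of a neighborhood $\Omega$ of $\{(b,b)\mid b\in B\}$ in $(B\cup M)\times B$ and a continuous map $\gamma\colon\Omega\cap(M\times B)\to H(B,M)$ such that
\begin{itemize}
\item[-] the path $\gamma(z,b)$ goes from $b$ to $z$, and
\item[-] it converges to the constant path at $b_0$ when $(z,b)\to(b_0,b_0)$, for each $b_0\in B$.
\end{itemize}
\end{definition}

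\begin{lemma}\label{lem:exit}
Suppose that $B$ is an ANR and that $(B,M)$ has an exit system. Then {\rm(Q1)} and {\rm(Q2)} hold for this pair. Moreover the endpoint map $H(B,M)\to B\times M$ is a fibration.
\end{lemma}
\begin{proof}
Let $r$ retract a small neighborhood of $B$ onto $B$. Moving $z$ backwards along $\gamma(z,r(z))$ gives (Q1).

Being a fibration is local over a paracompact base. So we may work over an open set $O\subset B$ having an open neighborhood $O'$ in $B\cup M$ with $O'\times O\subset\Omega$. For the exit paths $\sigma$ starting in $O$, choose continuously $a=a(\sigma)\in(0,1/2]$ with $\sigma([0,a])\subset O'$. Let $\omega$ be a path in $O$ with $\omega(0)=\sigma(0)$. Define $\sigma_t$ by replacing the restriction of $\sigma$ to $[0,at]$ with the rescaled path $\gamma(\sigma(at),\omega(t))$. This depends continuously on $(\sigma,\omega,t)$; at $t=0$ we use the convergence property of $\gamma$. We have lifted a motion of the initial point without moving the final one. A motion of the final point is lifted by appending it to the path.
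\end{proof}

\begin{lemma}\label{lem:CSexit}
Any two layers of a CS-set have an exit system. In particular, as is well known, CS-sets are homotopically stratified.
\end{lemma}
\begin{proof}
Choose charts $V_j\cong\R^i\times\rc L_j$ at points of $B$, $j=1,2,\dots$, and continuous functions $\lambda_j\colon B\to[0,1]$ with $\max_j\lambda_j=1$. We ask that the support of $\lambda_j$ be compact in $V_j\cap B$, and that these supports be locally finite. For $z=(a,[l,s])$ and $b=(a',\tv)$ in $V_j$, put
\[
c^j_\tau(z,b)=(\tau a+(1-\tau)a',[l,\tau s]).
\]
Let $\gamma(z,b)(\tau)$ be obtained by applying to $z$, in order, the maps $c^j_{\tau_j}(\,\cdot\,,b)$ with $\tau_j=1-(1-\tau)\lambda_j(b)$. The indices with $\lambda_j(b)=0$ are omitted.

Since $c^j_1(z,b)=z$ and $c^j_\tau(b,b)=b$, this is defined and continuous near the diagonal, and equals $b$ for $z=b$. For $\tau=1$ it is $z$. For $\tau>0$ it lies in the layer of $z$. For $\tau=0$ it is $b$, because some $\tau_j$ vanishes.
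\end{proof}

\subsection{Equisingularity}

\begin{definition}\label{def:equi}
A conical space is \emph{equisingular} if the following holds. Let $V$ be a cone neighborhood of a point $x$, let $y\in V$ have the same level as $x$, and let $U\subset V$ be a cone neighborhood of $y$. Then $U^k\to V^k$ is a weak homotopy equivalence for every $k$.
\end{definition}

\begin{lemma}\label{lem:holink}
Let $U$ be a cone neighborhood of a point $y\in X^i$, and let $k>i$. Let $H_y\subset H(X^i,X^k)$ consist of the paths starting at $y$, and $H_y(U)$ of those which moreover lie in $U$. Then the inclusion $H_y(U)\to H_y$ and the final point map $H_y(U)\to U^k$ are weak equivalences.
\end{lemma}
\begin{proof}
A compact family of paths starting at $y$ can be shortened into $U$, and shortening preserves $H_y(U)$. This gives the first assertion. Sending a point of $U^k$ to its radial path is a section of the second map. It is a homotopy inverse: replace $\sigma$ on $[0,t]$ by the radial path ending at $\sigma(t)$.
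\end{proof}

\begin{proposition}\label{prop:equi}
A homotopically stratified conical space is equisingular.
\end{proposition}
\begin{proof}
Take $x,y,U,V$ as in Definition \ref{def:equi}, and let $i$ be the level of $x$. For $k<i$ both layers are empty, and for $k=i$ both are cones. Let $k>i$. Let $H$ be the space of exit paths into $X^k$ which start in $V^i$, and $H(V)$ the subspace of those lying in $V$. Since $V^i$ is contractible, (Q2) shows that $H_y\to H$ is a weak equivalence. So is $H(V)\to H$, by shortening. Hence so is $H_y(U)\to H(V)$.

The case $y=x$, $U=V$, together with Lemma \ref{lem:holink}, shows that the final point map $H(V)\to V^k$ is a weak equivalence. In the general case, both $H_y(U)\to U^k$ and its composite with $U^k\to V^k$ are therefore weak equivalences.
\end{proof}

\subsection{Tools from geometric topology}
\begin{enumerate}[(T1)]
\item {\bf Isotopy extension} (Quinn \cite[Theorem 1.1]{Q}, see also \cite[\S3]{HW}). Let $Z$ be homotopically stratified, with each layer $Z^k$ a $k$-manifold. Let $n\geq4$, so that the strata outside $Z_n$ have dimension at least $5$. Then a compactly supported level-preserving isotopy of $Z_n$ extends to a level-preserving isotopy of $Z$.\footnote{Some accounts also ask that the local homotopy links be compactly dominated. This holds in our applications, where every stratum contains points having a chart.}
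\item {\bf Homology spheres.} Let $P$ be a closed manifold of dimension at least $3$ with the homology of a sphere. Then $\R\times\rc P$ is a manifold \cite{Ca,Ed}, and $P$ bounds a compact contractible manifold (Kervaire, Freedman; see \cite{FQ} and \cite[\S10.3]{Da}).
\item {\bf Approximation} (Siebenmann \cite[Theorem A]{Si2}). Let $f\colon M\to N$ be a proper cell-like map of metric $n$-manifolds with $f^{-1}(\partial N)=\partial M$. Assume that $n\geq6$, or that $n=5$ and the boundaries are empty. For each continuous $\varepsilon\colon M\to(0,\infty)$ there is a homeomorphism $g\colon M\to N$ with $d(f(x),g(x))<\varepsilon(x)$ for all $x$.
\item {\bf Products in low dimensions.} Let $N$ be a compact manifold with boundary, of dimension at most $3$. Let $S\subset\partial N$ be a compact submanifold of codimension zero, possibly with boundary, such that $S\to N$ is a homotopy equivalence. Then $(N,S)$ is homeomorphic to $(S\times[0,1],S\times\{0\})$. In dimension $3$ this is \cite[Theorem 10.2]{Hem}, completed by \cite{Li} for the projective plane, together with the Poincar\'e conjecture \cite{MT}.
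\end{enumerate}

\section{Homotopy joins}\label{sec:joins}

\begin{quote}
This section contains the local part of the proof. We study the cone on a recursive CS-set which resembles, in homotopy, the join of a homology sphere with a link.
\end{quote}

\subsection{The cone on a homotopy join}

\begin{definition}
Let $m\geq1$. A compact recursive CS-set $K$ with $K_{m-2}=\emptyset$ is a \emph{homotopy join} with \emph{axis} $P=K^{m-1}$ if
\begin{enumerate}[(J1)]
\item the closed manifold $P$ has the homology of $S^{m-1}$;
\item for each cone neighborhood $U$ of a point of $P$ and each $k\geq m$, the inclusion $U^k\to K^k$ is a weak equivalence.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:nested}, it is enough to check (J2) for one cone neighborhood of each point. For the whole section we fix such a $K$, and we put
\[
Y=\rc_mK,\qquad B=Y^m=\rc P.
\]
The space $Y\sm\{\tv\}=K\times(0,\infty)$ is a recursive CS-set, so only the apex is in question.

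\begin{proposition}\label{prop:HS}
The space $Y$ is homotopically stratified.
\end{proposition}
\begin{proof}
The pairs of layers not involving $B$ lie in the CS-set $Y\sm B$. Let $N=K^k$ with $k\geq m$. By Lemma \ref{lem:exit}, it suffices to construct an exit system for $(B,N\times(0,\infty))$.

Lemma \ref{lem:CSexit} gives an exit system $\gamma_0$ for $(P,N)$, so that $H(P,N)\to P\times N$ is a fibration. Its restriction over $\{p\}\times N$ is the final point map $H_p\to N$, which is a weak equivalence by Lemma \ref{lem:holink} and (J2). Hence the fibers are weakly contractible. The base is a manifold, so a section given near a closed subset extends from that subset to the whole base, one coordinate cube at a time. We obtain exit paths $\gamma_1(n,p)$ from $p$ to $n$, continuous in $(n,p)\in N\times P$, which agree with $\gamma_0(n,p)$ when $d(n,p)$ is small enough.

For $z=[n,t]$ with $t>0$ and $b=[p,s]$ with $s\geq0$, put $\varrho(\tau)=(1-\tau)s+\tau t$ and
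\[
\gamma(z,b)(\tau)=\big[\gamma_1(n,p)\big(\tau t/\varrho(\tau)\big),\,\varrho(\tau)\big].
\]
This means $\tv$ when $\varrho(\tau)=0$, and it is continuous there because the radius tends to $0$. For $s=0$ we get $[n,\tau t]$, which does not depend on $p$. So $\gamma(z,b)$ is a well defined continuous family of exit paths from $b$ to $z$. The convergence property at a point $b_0\ne\tv$ follows from that of $\gamma_0$. At $\tv$ it follows from $\varrho\leq\max(s,t)$.
\end{proof}

\subsection{Low-dimensional strata}
To apply (T1) we need to understand $Y_4$. We follow the pattern of Stallings' unknotting theorem \cite{St}, with (T4) in the place of engulfing.

\begin{proposition}\label{prop:low}
If $m\leq3$, then $Y_4\cong\R^m\times\rc F$ for some compact filtered space $F$.
\end{proposition}
\begin{proof}
The skeleton $K_3$ is a homotopy join, and $Y_4=\rc_mK_3$. So we may assume $K=K_3$. By (J1), $P$ is the sphere $S^{m-1}$. Choose two points $p\neq q$ of $P$ and a recursive link $F$ at $p$, and put $X=K\sm\{q\}$. We shall prove that $X\cong\R^{m-1}\times\rc F$. Taking one-point compactifications then gives $K\cong S^{m-1}*F$, and we conclude by \eqref{eq:join}.

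Let $U\subset X$ be a cone neighborhood of $p$ modeled on $\R^{m-1}\times\rc F=\rc_{m-1}(S^{m-2}*F)$.

\smallskip
$\bullet$ \emph{Step 1. For all $d$ and $r$, the manifold $X^d\sm U(r)$ is a product $S\times I$, where $S\times\{0\}$ is its intersection $S$ with $\ov U(r)$.}

For $d=m-1$ this is clear if $m\leq2$, and is the Schoenflies theorem if $m=3$. Let $m\leq d\leq3$. Take a chart $V$ at $q$, with recursive link, disjoint from $\ov U(r)$. A radial expansion in $V$ identifies $X^d\sm U(r)$ with $K^d\sm(U(r)\cup\ov V(1))$. Consider the compact space
\[
W=K_d\sm(U(r)\cup V(1)).
\]
It has no point of level $0$. A point of level $i<d$ has a neighborhood $E\times\rc L$ in $W$. Here $E$ is $\R^i$ or a closed half-space of $\R^i$, and $L$ is a compact recursive CS-set of dimension at most $d-i-1\leq1$. The components of $L^{d-i-1}$ are thus points, open arcs or circles.

Cut $W$ open along $W_{d-1}$. That is, form the space $\widehat W$ of pairs made of a point $w\in W$ and a local component of $W^d$ at $w$, as in the normalization of a pseudomanifold. Over $E\times\rc L$ it is a finite disjoint union of spaces $E\times\rc\Lambda$, one for each component of $L^{d-i-1}$, where $\Lambda$ is respectively a point, a closed arc or a circle. Therefore $\widehat W$ is a compact $d$-manifold with boundary. The part lying over $W_{d-1}$ is the disjoint union of a piece of $\partial\widehat W$ and of a locally flat proper $1$-submanifold. The latter comes from the circles, and occurs only for $d=3$.

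Remove an open tubular neighborhood of this $1$-submanifold. We get a compact manifold $N$. The part $S'$ of $N$ lying over $\ov U(r)$ is a compact submanifold of codimension zero of $\partial N$, and there is a homeomorphism of pairs
\[
(X^d\sm U(r),\,S)\approx(\operatorname{int}N\cup\operatorname{int}S',\,\operatorname{int}S').
\]
Now $K^d$ deformation retracts radially onto $X^d\sm U(r)$, and $U^d$ onto $S$. By (J2), the inclusion $S'\to N$ is a homotopy equivalence. By (T4), $N=S'\times[0,1]$, which proves Step 1.

\smallskip
$\bullet$ \emph{Step 2. The hypothesis of Lemma \ref{lem:tele}{\rm(a)} holds.}

Let $A\subset X$ be compact, and choose $r=r_{m-2}<r_{m-1}<\dots<r_3=r+1$. Suppose that $A\cap X_{d-1}\subset U(r_{d-1})$, which is trivially true for $d=m-1$. Then $A'=(A\cap X_d)\sm U(r_{d-1})$ is a compact subset of $X^d\sm U(r_{d-1})=S\times I$. The set $U(r_d)$ contains a neighborhood of $S\times\{0\}$ in $S\times I$. A compactly supported isotopy of $S\times(0,\infty)$ along the second factor stretches this neighborhood over $A'$.

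By Lemma \ref{lem:ext}, applied to the CS-set $X\sm\ov U(r_{d-1})$, its final map extends to an automorphism $g$ of $X$ which is the identity on $\ov U(r_{d-1})$. We have $A\cap X_d\subset g(U(r_d))$. Replace $U$ by $g(U)$ and continue up to $d=3$. The composite of these automorphisms is the required one.
\end{proof}

\subsection{Double suspension}

\begin{proposition}\label{prop:double}
\begin{enumerate}[\rm(a)]
\item If $B$ is a manifold, which is the case when $m\leq3$, then $Y$ is a recursive CS-set.
\item In all cases $\R\times Y$ is a recursive CS-set. There are a compact recursive CS-set $F$ and an isomorphism
\[
h\colon\R\times Y\to(\R\times B)\times\rc F\quad\text{with}\quad h(t,b)=(t,b,\tv)\ \text{ for }b\in B.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $m\geq4$, choose a compactly supported isotopy of the manifold $Y_m=B$ which moves $\tv$. If $m\leq3$, choose such an isotopy of $Y_4$, using Proposition \ref{prop:low}. By Proposition \ref{prop:HS} and (T1), it extends to $Y$. So an automorphism of $Y$ takes $\tv$ into the recursive CS-set $Y\sm\{\tv\}$.

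(b) The first assertion follows from (a) when $m\leq3$. When $m\geq4$, the lowest layer $\R\times B$ of the homotopically stratified space $\R\times Y$ is a connected manifold, by (T2). By (T1), any point of $\R\times\{\tv\}$ is taken off this line by some automorphism. Hence $\R\times Y$ is recursive.

Let $F$ be a recursive link at $(0,\tv)$. Since $\R\times Y$ is a cone with apex $(0,\tv)$, Lemma \ref{lem:tele}(b) gives $\R\times Y\cong\R^{m+1}\times\rc F$. On lowest layers this is a homeomorphism $\R\times B\to\R^{m+1}$, which we use to identify the two manifolds.
\end{proof}

In particular, the double suspension $\Sigma^2K$ is homeomorphic to $S^{m+1}*F$.

\subsection{Resolution}
We first show that a reparametrization of the radius makes two maps asymptotic, however finely we measure.

\begin{lemma}\label{lem:slow}
Let $a=(a_1,a_2)$ and $a'=(a'_1,a'_2)$ be continuous maps $Z\to B\times I$. Suppose that $a_2$ and $a'_2$ have the same zero set $Z'$, and that $a=a'$ on $Z'$. Let $g$ be a continuous map from $B\times(0,\infty)$ to a metric space. Then there is a homeomorphism $\psi$ of $I$ such that
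\[
d\big(g(a_1(z),\psi a_2(z)),\ g(a'_1(z),\psi a'_2(z))\big)\longrightarrow0
\]
whenever $z\in Z\sm Z'$ converges to a point of $Z'$.
\end{lemma}
\begin{proof}
Let $(A_i)$ and $(D_k)$ be increasing sequences of compact sets whose interiors cover $Z$ and $B$. Put $\mu=\min(a_2,a'_2)$. By compactness, there is a strictly decreasing sequence $s_i\to0$ such that
\[
z\in A_i,\ \ \mu(z)\leq s_{i+1}\quad\Longrightarrow\quad a_2(z),\,a_2'(z)\leq s_i\ \text{ and }\ d(a_1(z),a'_1(z))\leq1/i.
\]
By uniform continuity, there is a decreasing sequence $\delta_k>0$, $k\geq1$, with the following property. If the coordinates of two points of $D_k\times[2^{-k-2},1]$ differ by at most $\delta_k$, then their images under $g$ are within $1/k$.

Choose integers $i_k\geq1/\delta_k$ with $i_{k+1}-i_k\geq1/\delta_k$. Put $u_{i_k}=2^{-k}$, and define $u_i$ for the other $i\geq i_1$ by linear interpolation. Let $\psi$ be a homeomorphism with $\psi(s_i)=u_i$ for $i\geq i_1$.

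Let $z$ converge to a point of $Z'$. Define $i$ by $s_{i+2}<\mu(z)\leq s_{i+1}$, and $k$ by $i_k\leq i<i_{k+1}$. Both tend to infinity, so eventually $z\in A_i$ and $a_1(z),a'_1(z)\in D_k$. Then $d(a_1(z),a'_1(z))\leq1/i\leq\delta_k$. The numbers $\psi a_2(z)$ and $\psi a'_2(z)$ lie in $[u_{i+2},u_i]\subset[2^{-k-2},1]$, an interval of length at most $\delta_k$. So the distance in the statement is at most $1/k$.
\end{proof}

\begin{proposition}\label{prop:res}
Let $m\geq4$. There are a recursive CS-set $Q$ and a proper level-preserving map $q\colon Q\to Y$ such that:
\begin{enumerate}[\rm(a)]
\item $q$ is an isomorphism over $Y\sm\{\tv\}$, and $q^{-1}(\tv)$ is a compact contractible manifold with boundary;
\item some isomorphism $\R\times Q\to\R\times Y$ changes the $\R$-coordinate by less than $1$ and equals $\id\times q$ outside $\R\times q^{-1}(Y(1))$.
\end{enumerate}
\end{proposition}
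\begin{proof}
We take $F$ and $h$ from Proposition \ref{prop:double}. A map $\kappa=(\kappa_1,\kappa_2)\colon A'\times I\to A\times I$ with $\kappa^{-1}(A\times\{0\})=A'\times\{0\}$ induces a map
\[
\widehat\kappa\colon A'\times\rc F\to A\times\rc F,\qquad(a,[f,u])\mapsto(\kappa_1(a,u),[f,\kappa_2(a,u)]).
\]

$\bullet$ \emph{Step 1. The new bottom stratum.}

By (T2), $P$ bounds a compact contractible $m$-manifold $C$. Let $B'=C\cup(P\times I)$, and let $\pi\colon B'\to B$ collapse $C$ to the apex. Give $B$ a proper metric. By (T2) again, $\pi\times\id\colon B'\times(0,\infty)\to B\times(0,\infty)$ is a cell-like map between $(m+1)$-manifolds. By (T3), it can be approximated by a homeomorphism, with error less than $u/2$ at the point $(b,u)$. Extending by $\pi$ for $u=0$, we get a proper map
\[
\theta\colon B'\times I\to B\times I
\]
with $\theta(b,0)=(\pi(b),0)$, which is a homeomorphism over the complement of $(\tv,0)$.

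\smallskip
$\bullet$ \emph{Step 2. The space $Q$.}

Let $\nu\colon\R\times B\times\rc F\to B\times I$ send $(t,b,[f,u])$ to $(b,u)$. Define two maps $\R\times Y\to B\times I$ by
\[
a(t,y)=\nu h(0,y),\qquad a'(t,y)=\nu h(t,y).
\]
Both send $(t,b)\in\R\times B$ to $(b,0)$, and the other points into $B\times(0,\infty)$. Apply Lemma \ref{lem:slow} with $g=\theta^{-1}$, and compose $h$ with the automorphism $[f,u]\mapsto[f,\psi(u)]$ of $\rc F$. After this change,
\begin{equation}\label{eq:asym}
d(\theta^{-1}a(z),\theta^{-1}a'(z))\to0\quad\text{when $z\notin\R\times B$ converges to a point of }\R\times B.
\end{equation}
We define
\[
Q=\{(y,w)\in Y\times(B'\times I)\mid\nu h(0,y)=\theta(w)\},\qquad q(y,w)=y,
\]
and give $(y,w)$ the level of $y$. The map $q$ is proper because $\theta$ is. The only point $y$ with $\nu h(0,y)=(\tv,0)$ is the apex. This proves (a), with $q^{-1}(\tv)=C$. The lowest layer of $Q$ is $B'$, and the other layers are those of $Y$.

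\smallskip
$\bullet$ \emph{Step 3. The space $Q$ is a recursive CS-set.}

The product $\R\times Q$ is the fiber product of $a$ and $\theta$. The fiber product of $a'$ and $\theta$ is identified by $h$ with that of $\nu$ and $\theta$, which is $\R\times B'\times\rc F$. There is a bijection between these two fiber products, given by
\[
(z,w)\mapsto(z,w)\ \text{ if }z\in\R\times B,\qquad(z,\theta^{-1}a(z))\mapsto(z,\theta^{-1}a'(z))\ \text{ otherwise.}
\]
By \eqref{eq:asym}, it is continuous and so is its inverse. We get an isomorphism
\[
\widetilde h\colon\R\times Q\to\R\times B'\times\rc F\quad\text{with}\quad h\circ(\id\times q)=(\id\times\widehat\theta)\circ\widetilde h.
\]
Thus $\R\times Q$ is a CS-set, and $Q$ is homotopically stratified. The layers of $Q$ are manifolds, and $Q_m=B'$ is connected, with $m\geq4$. By (T1), each point of $C$ is taken by an automorphism of $Q$ into $Q\sm C\cong Y\sm\{\tv\}$. Hence $Q$ is recursive.

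\smallskip
$\bullet$ \emph{Step 4. Proof of {\rm(b)}.}

The projection $\rho\colon\R\times B\times\rc F\to\R\times B\times I$ is proper, and the preimage of the line $\ell=\R\times\{(\tv,0)\}$ is $h(\R\times\{\tv\})$. So $\ell$ has an open neighborhood $O$ with $\rho^{-1}(O)\subset h(\R\times Y(1))$.

The map $\id\times\theta\colon\R\times B'\times I\to\R\times B\times I$ is a cell-like map between manifolds with boundary, of dimension $m+2\geq6$. It is a homeomorphism over the complement of $\ell$. Apply (T3) over $O$, with an error smaller than $1$ and smaller than half the distance from the image point to the complement of $O$. We obtain a homeomorphism $\kappa\colon\R\times B'\times I\to\R\times B\times I$ which equals $\id\times\theta$ outside the preimage of $O$. Then $h^{-1}\circ\widehat\kappa\circ\widetilde h$ is an isomorphism, equal to $\id\times q$ outside $\R\times q^{-1}(Y(1))$.

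Finally, the $\R$-coordinate of $h^{-1}(t,b,[f,u])$ is continuous in $(t,b,u)$, uniformly for $f$ in the compact space $F$. If the error function in (T3) is small enough, our isomorphism therefore changes the $\R$-coordinate by less than $1$.
\end{proof}

\section{Coarsening invariance for pseudomanifolds}

\begin{quote}
We pass from the local results to Theorems \ref{thm:A} and \ref{thm:B}, and apply them to the intrinsic stratification.
\end{quote}

\subsection{Main results}
By a \emph{homology $k$-manifold} we mean a space having at each point the integral local homology of $\R^k$.

\begin{theorem}[\bf Stratified double suspension]\label{thm:A}
Let $X$ be a conical space in which each layer $X^k$ is a homology $k$-manifold. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $X$ is equisingular.
\item $X$ is homotopically stratified.
\item $\R^j\times X$ is a CS-set for some $j\geq0$.
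\item $\R\times X$ is a recursive CS-set.
\end{enumerate}
Suppose that they hold, and let $E$ be the set of points at which their own layer is not a manifold. Then:
\begin{enumerate}[\rm(a)]\setcounter{enumi}{4}
\item $E$ is closed and discrete, and $X\sm E$ is a recursive CS-set.
\item There are a recursive CS-set $X'$ and a proper level-preserving map $X'\to X$ with contractible fibers, which is an isomorphism over $X\sm E$. Moreover, some isomorphism $\R\times X'\to\R\times X$ changes the $\R$-coordinate by less than $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (d)$\Rightarrow$(c) is trivial, (c)$\Rightarrow$(b) follows from Lemma \ref{lem:CSexit}, and (b)$\Rightarrow$(a) is Proposition \ref{prop:equi}. We show that (a) implies (d), (e) and (f), by induction on $\dim X$. The empty space starts the induction.

Let $x$ be a point of level $m$, with a cone neighborhood $\rc_mK$ where $K$ is conical. We have $\dim K<\dim X$, and $\R\times K$ is isomorphic to an open subset of $X$. So each $K^k$ is a homology $k$-manifold. Multiplying cone neighborhoods of $K$ by $\R$, we also see that $K$ is equisingular. Property (f) for $K$ gives a compact recursive CS-set $K'$ and an isomorphism $\R\times K'\to\R\times K$ which changes the $\R$-coordinate by a bounded amount. Adding a point at $-\infty$ gives $\rc_mK'\cong\rc_mK$. We may therefore assume that $K$ is recursive.

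If $m=0$, then $\rc K$ is a chart at $x$ with recursive link. Let $m\geq1$ and $P=K^{m-1}$. Near $x$, the layer $X^m$ is $\rc P$, and its local homology at $x$ gives (J1). Let $U$ be a cone neighborhood in $K$ of a point $p\in P$. Then $U\times(0,\infty)\subset\rc_mK$ is a cone neighborhood of the point $[p,1]$, which has level $m$. So equisingularity gives (J2), and $K$ is a homotopy join.

Now (d) follows from Proposition \ref{prop:double}(b). Each point has a punctured neighborhood which is a recursive CS-set, so $E$ is closed and discrete. The rest of (e) is Proposition \ref{prop:double}(a).

The points of $E$ have level at least $4$. By passing to subcones, choose for them disjoint neighborhoods as above, forming a locally finite family. Replace each of these by the space $Q$ of Proposition \ref{prop:res}, glued in along $q$. This defines $X'\to X$. The isomorphisms of Proposition \ref{prop:res}(b) extend by the identity and give (f).
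\end{proof}

A coarsening of a CS-set need not be a CS-set; an example is given in \cite[\S3]{Sa}. For pseudomanifolds we can now say exactly what happens.

\begin{theorem}[\bf Invariance by coarsening]\label{thm:B}
Let $(X,\cS)$ be a recursive CS-set and let $\cT$ be a coarsening of $\cS$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $(X,\cT)$ is a recursive CS-set.
\item $(X,\cT)$ is a CS-set.
\item $(X,\cT)$ is equisingular, and its $k$-th layer is a $k$-manifold for every $k$.
\end{enumerate}
If they hold and $(X,\cS)$ is a pseudomanifold, or a classical pseudomanifold, then so is $(X,\cT)$.
\end{theorem}
\begin{proof}
The space $(X,\cT)$ is conical, by Lemma \ref{lem:conical}. Theorem \ref{thm:A} gives (b)$\Rightarrow$(c). It also gives (c)$\Rightarrow$(a), since $E$ is then empty. The implication (a)$\Rightarrow$(b) is trivial.

Both CS filtrations have the same dimension $n$, namely the covering dimension of $X$. The top layer of $\cT$ contains that of $\cS$, so it is dense if the latter is. If $\cS$ is classical, the layer of $\cT$ of level $n-1$ is an $(n-1)$-manifold contained in the $(n-2)$-skeleton of $\cS$. It is therefore empty.
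\end{proof}

\subsection{Topological invariance}
A CS-set $X$ has an \emph{intrinsic filtration} $\cS^*$, obtained by grouping together the points which have homeomorphic pointed neighborhoods. We use the following known properties (\cite{Ha,Ki}, \cite[\S2.10]{Fr}). It is a CS filtration and it coarsens every CS filtration of $X$. It depends only on the topological space, and its restriction to an open subset is the intrinsic filtration of that subset. Theorem \ref{thm:B} now answers our first question.

\begin{corollary}\label{cor:intr}
If $X$ is a pseudomanifold, or a classical pseudomanifold, then so is $(X,\cS^*)$. Thus $X$ has a unique coarsest pseudomanifold stratification, and every homeomorphism preserves it. \qed
\end{corollary}

Consequently an invariant of pseudomanifolds which is unchanged by refinement is a topological invariant. It is not necessary to extend it to CS-sets first.

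\smallskip
Following Perelman, a $0$-dimensional \emph{MCS space} is a discrete space. For $n\geq1$, an $n$-dimensional MCS space is a space in which each point has a neighborhood pointed homeomorphic to the open cone on a nonempty compact $(n-1)$-dimensional MCS space. No filtration appears in this definition. Finite-dimensional Alexandrov spaces are examples (see \cite{Fu,AT}).

\begin{corollary}\label{cor:MCS}
A nonempty space admits the structure of an $n$-dimensional pseudomanifold if and only if it is an $n$-dimensional MCS space. In particular, this is a local property.
\end{corollary}
\begin{proof}
We argue by induction on $n$, the case $n=0$ being clear. A pseudomanifold is an MCS space by \eqref{eq:join}. Conversely, the induction hypothesis shows that an MCS space is covered by open cones which are $n$-dimensional pseudomanifolds. Their intrinsic filtrations agree on the overlaps. By Corollary \ref{cor:intr}, they make the whole space a pseudomanifold.
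\end{proof}

The last corollary extends to the topological category the bordism between stratifications built in \cite{Fr2}.

\begin{corollary}\label{cor:conc}
Let $\cS_0$ and $\cS_1$ be two pseudomanifold filtrations of $X$. Then $\R\times X$ has a pseudomanifold filtration which is the product with $\cS_0$ for $t<0$ and the product with $\cS_1$ for $t>1$. It is classical if $\cS_0$ and $\cS_1$ are.
\end{corollary}
\begin{proof}
We pass from $\cS_0$ to $\cS^*$ at $t=0$. The mirror construction passes from $\cS^*$ to $\cS_1$ at $t=1$. Let $\lambda\leq\lambda^*$ be the level functions of $\cS_0$ and $\cS^*$. Let $D$ be the closure of the set where they differ. It is a union of singular strata of $\cS_0$. Give $(t,x)$ the level
\[
\lambda^*(x)+1\ \text{ if }t>0,\qquad\lambda(x)\ \text{ if $t=0$ and }x\in D,\qquad\lambda(x)+1\ \text{ otherwise.}
\]
This function is lower semicontinuous, so it defines a filtration. Away from $\{0\}\times D$ it is locally a product of $\R$ with a CS-set.

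Let $x\in D$ have an $\cS_0$-chart $\R^i\times\rc L$. On $\R\times\R^i\times\rc L=\R^i\times\rc(\Sigma L)$, the level is invariant under the translations of $\R^i$ and the dilations of the cone. It equals $i$ on the axis and is larger elsewhere. So we have a CS-set.

It coarsens the recursive CS-set $\rc S^0\times(X,\cS_0)$, so it is recursive by Theorem \ref{thm:B}. Its top layer is dense. The set $\{0\}\times D$ has codimension at least two, and $\cS^*$ is classical if $\cS_0$ is. This gives the last assertion.
\end{proof}

\section{CS-sets which are not pseudomanifolds}

\begin{quote}
We build a compact space $L$ with two singular points. They become conical after multiplication by $\R$, but the regular part of $L$ does not have finite homotopy type. The suspension of $L$ answers our second question.
\end{quote}

\subsection{An end without a collar}
Let $\pi=\Z/257$. The group $\widetilde K_0(\Z\pi)$ is the class group of $\Q(\zeta_{257})$ \cite{Rim}. Its duality involution $x\mapsto x^*$ is, up to sign, complex conjugation. The field $\Q(\sqrt{257})$ has class number $3$, and $\Q(\zeta_{257})$ has degree $128$ over it. So there is a class of order $3$ fixed by conjugation. Since $257$ is an irregular prime, there is a class of order $257$ inverted by conjugation \cite[Chapter 5]{Wa}. Let $x$ be the sum of these two classes. Then
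\begin{equation}\label{eq:odd}
x+x^*\ \text{ and }\ x-x^*\ \text{ are both nonzero and of odd order.}
\end{equation}
This choice makes the argument independent of all sign conventions.

Let $e$ be an idempotent matrix over $\Z\pi$ whose image represents $x$. Let $z$ generate $\Z$, and put $\tau=[1-e+ze]\in\mathrm{Wh}(\pi\times\Z)$. Its conjugate is $\ov\tau=[1-e^*+z^{-1}e^*]$. So the Bass--Heller--Swan projection $\beta\colon\mathrm{Wh}(\pi\times\Z)\to\widetilde K_0(\Z\pi)$ satisfies $\beta(\tau)=\pm x$ and $\beta(\ov\tau)=\pm x^*$.

Let $F$ be a $3$-dimensional lens space with fundamental group $\pi$. The group $\pi\times\Z$ is good in the sense of Freedman. Hence there is a topological $h$-cobordism $(W;F\times S^1,M)$ with torsion $\tau$ \cite[Theorem 3.5]{KPR}. It induces a homotopy equivalence $f\colon M\to F\times S^1$, whose torsion is $\tau(f)=\pm\tau\pm\ov\tau$ by the duality formula \cite[\S10]{Mi}.

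Lift $f$ to the infinite cyclic covers, and let $\varphi\colon\ov M\to\R$ be the second coordinate of the lift. This is a proper map. Let $N\subset\ov M$ be a closed connected $4$-dimensional submanifold with compact boundary, which is a neighborhood of the end $+\infty$ and on which $\varphi$ is bounded below. It exists because connected open $4$-manifolds are smoothable \cite[\S8.2]{FQ}.

We use the standard description of $\beta\tau(f)$ as a splitting obstruction (\cite{FH}, see also \cite[\S7]{FR}): the complex $C_*(N;\Z\pi)$ is finitely dominated, and its finiteness obstruction $\sigma\in\widetilde K_0(\Z\pi)$ equals $\pm\beta\tau(f)$. By \eqref{eq:odd}, we have $2\sigma\neq0$.

Let $D$ be the double of $N$. It is a connected $4$-manifold with two ends. Let $L$ be its end compactification. We give level $0$ to the two ends and level $4$ to $D$.

\begin{lemma}\label{lem:D}
The manifold $D$ does not have the homotopy type of a finite complex.
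\end{lemma}
\begin{proof}
Pull back the coefficients $\Z\pi$ by the folding map $D\to N$. The closed $3$-manifold $\partial N$ is a finite complex. By Mayer--Vietoris, the finiteness obstruction of $C_*(D;\Z\pi)$ is $2\sigma\ne0$.
\end{proof}

\begin{lemma}\label{lem:RL}
The space $\R\times L$ is a CS-set, with link $F$ at its singular points.
\end{lemma}
\begin{proof}
By the product formula for torsion, $W\times S^1$ is a $6$-dimensional $s$-cobordism. So $f\times\id$ is homotopic to a homeomorphism $M\times S^1\to F\times S^1\times S^1$ \cite{KS}. Lift the latter to a homeomorphism
\[
g=(g_0,g_1,g_2)\colon\ov M\times\R\to F\times\R\times\R.
\]
The functions $g_1(y,s)-\varphi(y)$ and $g_2(y,s)-s$ are $\Z^2$-invariant, and hence bounded.

For large $R$, each singular point of $L$ has a neighborhood isomorphic to $V=\{\varphi>R\}\cup\{\infty\}$, and $g_1>0$ where $\varphi>R$. Define $\Phi\colon\R\times V\to\R\times\rc F$ by $\Phi(t,\infty)=(t,\tv)$ and
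\[
\Phi(t,y)=\big(g_2/g_1,\,[g_0,1/g_1]\big),\quad\text{where $g$ is evaluated at }(y,t\varphi(y)).
\]
Away from $\R\times\{\infty\}$ this is a composite of open embeddings. If $(t,y)\to(t_0,\infty)$, the two bounds give $g_1\to\infty$ and $g_2/g_1\to t_0$. Conversely, if $g_1(y,s)\to\infty$ and $g_2(y,s)/g_1(y,s)\to t_0$, they give $\varphi(y)\to\infty$ and $s/\varphi(y)\to t_0$. Hence $\Phi$ is an isomorphism onto an open neighborhood of $\R\times\{\tv\}$.
\end{proof}

\subsection{The example}

\begin{theorem}\label{thm:C}
For every $n\geq5$ there is a compact $n$-dimensional CS-set, with dense regular part and singular set of codimension $4$, which is not homeomorphic to any recursive CS-set. In particular it is neither a pseudomanifold nor an MCS space.
\end{theorem}
\begin{proof}
The suspension $\Sigma L$ is the union of two copies of $\rc L$. It is a CS-set, by Lemma \ref{lem:RL}. Let $k=n-5$ and $X=T^k\times\Sigma L$, with the product filtration $\cT$. Its nonempty layers have levels $k$, $k+1$ and $n$.

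We first show that these layers are topologically distinguished. A point of $X^{k+1}$ is not a manifold point, since its local homology contains $H_1(F)=\Z/257$. The points of $X^k$ are limits of such points. So $X^n$ is the set of manifold points. As in Lemma \ref{lem:nested}, the weak homotopy type of the set of manifold points in a cone neighborhood depends only on the topological germ at the apex. It is that of $F$ at a point of $X^{k+1}$, and that of $D$ at a point of $X^k$. These differ, by Lemma \ref{lem:D}.

Suppose that $X$ has a recursive CS filtration $\cS$. Two points in the same stratum of $\cS$ have homeomorphic pointed neighborhoods, so $\cT$ is a coarsening of $\cS$. By Theorem \ref{thm:B}, $\cT$ is recursive. Then a point of $X^k$ has a chart $\R^k\times\rc L'$, where $L'$ is a compact recursive CS-set whose only levels are $0$ and $4$.

The finitely many points of level $0$ in $L'$ have closed $3$-manifolds as links. So the top layer of $L'$ is the interior of a compact manifold with boundary, and has finite homotopy type \cite{We}. By Lemma \ref{lem:nested} it is homotopy equivalent to $D$. This contradicts Lemma \ref{lem:D}.
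\end{proof}

\begin{remark}
(1) The proof is local, and shows that $\R^j\times\Sigma L$ is never a recursive CS-set. So the implication (c)$\Rightarrow$(d) of Theorem \ref{thm:A} fails for spaces which are not conical.

(2) We do not know whether a $4$-dimensional example exists.
\end{remark}

\end{document}
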